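# Large deviations for wave equations with small mass and variable friction: a short proof from Schilder's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Xie proved a large deviation principle for stochastic wave equations with state-dependent friction, in the joint limit of small mass and small noise. We give a short, self-contained proof whose only large deviation input is Schilder's theorem. One energy estimate confines the solution, with exponentially high probability, to a compact set of paths of bounded variation. On this set the stochastic integrals are Stieltjes integrals, and a contraction argument applies. The proof covers Lipschitz and Klein–Gordon nonlinearities together, and extends the latter beyond dimension one.

## 1. Introduction

### The theorem

Let $\mathcal O\subset\mathbb R^d$ be a bounded domain. Put $H=L^2(\mathcal O)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Put $V=H^1_0(\mathcal O)$, with $\|h\|_V=\|\nabla h\|$, and $V^*=H^{-1}(\mathcal O)$. Let $\beta_1,\beta_2,\dots$ be independent Brownian motions. Fix $T>0$ and $(u_0,v_0)\in V\times H$. For $0<\mu\le1$ consider

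$$
\mu\,\partial_t^2u+\gamma(u)\,\partial_tu=\Delta u+f(x,u)+\sqrt\mu\sum_i\sigma_i(x,u)\,\dot\beta_i,\qquad u(0)=u_0,\quad \partial_tu(0)=v_0, \tag{1}
$$

with Dirichlet boundary conditions. The coefficients are measurable and satisfy the following for some $L$, all $x\in\mathcal O$ and all $r,s\in\mathbb R$.

**(A1)** For $\sigma=(\sigma_i)_i$, we have $|\sigma(x,0)|_{\ell^2}\le L$ and $|\sigma(x,r)-\sigma(x,s)|_{\ell^2}\le L|r-s|$.

**(A2)** $0<\gamma_0\le\gamma(r)\le\gamma_1$ and $|\gamma(r)-\gamma(s)|\le L|r-s|$.

**(A3)** $|f(x,0)|\le L$, and for some $\theta\ge1$ with $(d-2)\theta\le d$,

$$
|f(x,r)-f(x,s)|\le L(1+|r|+|s|)^{\theta-1}|r-s|,\qquad (f(x,r)-f(x,s))(r-s)\le L(r-s)^2 .
$$

We write $f(h)$ and $\sigma_i(h)$ for the functions $f(\cdot,h(\cdot))$ and $\sigma_i(\cdot,h(\cdot))$. Let $g(r)=\int_0^r\gamma(s)\,ds$, so that $\gamma(u)\partial_tu=\partial_tg(u)$.

A *solution* of (1) is an adapted process with paths in $C([0,T];V)\cap C^1([0,T];H)$ such that $u(0)=u_0$ and, in $V^*$,

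$$
\mu\dot u(t)+g(u(t))=\mu v_0+g(u_0)+\int_0^t(\Delta u+f(u))\,ds+\sqrt\mu\sum_i\int_0^t\sigma_i(u)\,d\beta_i. \tag{2}
$$

For $\varphi\in L^2(0,T;\ell^2)$ the *limit equation* is

$$
\partial_tg(u)=\Delta u+f(u)+\sum_i\sigma_i(u)\varphi_i,\qquad u(0)=u_0. \tag{3}
$$

We call $u$ a *weak solution* if $g(u)$ belongs to $\mathcal W=L^2(0,T;V)\cap H^1(0,T;V^*)$ and (3) holds in $V^*$ for almost every $t$.

**Theorem.** *Assume (A1)–(A3), and let $1\le p<\infty$ with $(d-2)p<2d$. Then (1) has a unique solution $u_\mu$, and (3) has a unique weak solution $u^\varphi$ for every $\varphi$. As $\mu\to0$, the family $(u_\mu)$ satisfies the large deviation principle in $C([0,T];L^p(\mathcal O))$ with rate function*

$$
I(u)=\inf\Big\{\frac12\int_0^T|\varphi(t)|_{\ell^2}^2\,dt\ :\ u^\varphi=u\Big\}.
$$

Here $\inf\emptyset=\infty$. The large deviation principle (LDP) means that $I$ has compact level sets and that, for open $U$ and closed $\Gamma$,

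$$
\liminf_{\mu\to0}\mu\log\mathbb P(u_\mu\in U)\ge-\inf_UI,\qquad \limsup_{\mu\to0}\mu\log\mathbb P(u_\mu\in\Gamma)\le-\inf_\Gamma I .
$$

### Previous results

Cerrai and Freidlin [2] proved an LDP for the finite-dimensional Langevin equation with strong, state-dependent damping. Cerrai and Xi [3] found the small mass limit of (1) with noise of order one.

The LDP for (1) is the main theorem of Cerrai and Xie [4, Theorem 3.1]; see also [13]. They assume a smooth domain, (A1), (A2) with $\gamma\in C^1_b$, and one of two conditions on $f$:

- $f$ is Lipschitz in $r$, with $f(\cdot,0)$ bounded. This is (A3) with $\theta=1$.
- $d=1$, $|f|\le c(1+|r|^\theta)$ and $-c(1+|r|^{\theta-1})\le\partial_rf\le0$, together with coercivity and differentiability in $x$. This implies (A3) by the mean value theorem.

So the theorem above contains theirs, with the same data, the same range of $p$ and the same rate function. In their notation the noise is $\sigma(u)\partial_tw^Q$ and the control term is $\sigma(u)Q\varphi$; we identify their $\varphi(t)\in H$ with its sequence of coefficients. (Their displayed statement leaves the infimum and the factor $Q$ implicit.) Our class of weak solutions is that of [4, Definition 6.1 and Theorem 6.2].

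To my knowledge, the proof in [4] is the only previous one. It uses the weak convergence criterion of Budhiraja, Dupuis and Maroulas [1], which rests on a variational representation for functionals of Brownian motion. The criterion is verified in four stages:

1. The wave equation with an arbitrary random control is solved by Yosida approximation of a nonlinear operator.
2. Two coupled a priori estimates give tightness, uniformly in the control.
3. Equation (3) is solved by a Galerkin scheme and local monotonicity.
4. The limit is identified through the Skorokhod representation.

### What is new

The proof below uses no variational representation, controlled stochastic equation, change of measure, Skorokhod representation or monotone operator theory. It has three ingredients:

- one estimate uniform in $\mu$, obtained from a single supermartingale (Lemma 1);
- uniqueness for (3) (Lemma 3);
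- an elementary variant of the contraction principle (Lemma 4).

Existence for (3) and compactness of the level sets need no separate argument, because they come out of Lemma 4. To avoid quoting any result of [3] or [4], we also solve (1), by Picard iteration (Lemma 2).

The statement is also more general than that of [4]. It allows superlinear $f$ when $d\ge2$, for example $f(r)=r-r^3$ in dimensions two and three.

Several of the ideas have precedents. The variable $\mu\dot u+g(u)$ and the two spaces in Lemma 2 come from [3]. Iterating in a weak norm while bounding a strong one is a standard device for hyperbolic equations. Pathwise integration by parts was used for Langevin equations in [2] and [11]. Deducing an LDP from exponential tightness and uniqueness for a limit equation is the method of Puhalskii [12]; see also Ganguly [6]. Lemma 4 is a simple form of that method, related to the contraction principles in [7, 10]. Lemma 3 is the classical $L^1$ argument, used for quasilinear stochastic equations in [8].

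## 2. Preliminaries

Besides basic Itô calculus and the Sobolev embeddings, we quote two textbook facts.

**Schilder's theorem.** Let $\mathcal X$ be the product of countably many copies of $\{w\in C([0,T]):w(0)=0\}$. Then $w_\mu=(\sqrt\mu\,\beta_i)_i$ satisfies the LDP in $\mathcal X$ with rate function

$$
S(w)=\frac12\sum_i\int_0^T\dot w_i^2\,dt,
$$

where $S(w)=\infty$ unless every $w_i$ is absolutely continuous. See [5, Theorem 5.2.3], and [5, Theorem 4.6.1] for the passage from finite to countable products.

**The space $\mathcal W$.** It embeds continuously in $C([0,T];H)$, and $C^1([0,T];V)$ is dense in it [9, Chapter 1].

Let $(e_k)$ be an orthonormal basis of $H$ of Dirichlet eigenfunctions, with $-\Delta e_k=\alpha_ke_k$. Put $\mathcal Y=C([0,T];L^p(\mathcal O))$ and

$$
B_R=\{h\in V:\|h\|_V^2\le R\},\qquad K_R=\Big\{u\in H^1(0,T;H):\ u(t)\in B_R\text{ for all }t,\ \int_0^T\|\dot u\|^2dt\le R\Big\}.
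$$

By the Rellich–Kondrachov theorem, $B_R$ is compact in $L^{\max(p,2)}$. Hence the $L^p$ and $L^2$ distances are uniformly equivalent on $B_R$. Paths in $K_R$ satisfy $\|u(t)-u(s)\|^2\le R|t-s|$, and the bound on $\dot u$ passes to weak limits. By the Arzelà–Ascoli theorem, **$K_R$ is compact in $C([0,T];H)$ and in $\mathcal Y$, and the two topologies agree on it.**

Assumptions (A1) and (A2) give

$$
\begin{gathered}
\sum_i\|\sigma_i(h)-\sigma_i(\tilde h)\|^2\le L^2\|h-\tilde h\|^2,\qquad \sum_i\|\sigma_i(h)\|^2\le C(1+\|h\|^2),\\
\|g(h)-g(\tilde h)\|\le\gamma_1\|h-\tilde h\|,\qquad \|g(h)\|_V\le\gamma_1\|h\|_V .
\end{gathered}\tag{4}
$$

The condition on $\theta$ gives $V\subset L^{2\theta}$. For $h,\tilde h\in B_R$ let $m=L(1+|h|+|\tilde h|)^{\theta-1}$. Hölder's inequality yields $\|m\psi\|\le C_R\|\psi\|_V$ for all $\psi\in V$. Since $|f(h)-f(\tilde h)|\le m|h-\tilde h|$, we obtain

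$$
\|f(h)-f(\tilde h)\|\le C_R\|h-\tilde h\|_V,\qquad \|f(h)-f(\tilde h)\|_{V^*}\le C_R\|h-\tilde h\|\qquad(h,\tilde h\in B_R). \tag{5}
$$

## 3. The wave equation

For a solution $u$ of (1), put

$$
\mathcal E(t)=\mu\|\dot u(t)\|^2+\|u(t)\|_V^2+\int_0^t\|\dot u\|^2ds .
$$

**Lemma 1.** *There are $C_0,c_0>0$, independent of $\mu\in(0,1]$, such that if $u$ solves (1) up to a stopping time $\tau\le T$, then*

$$
\mathbb P\Big(\sup_{t\le\tau}\mathcal E(t)\ge R\Big)\le(C_0/R)^{1+c_0/\mu}\qquad\text{for all }R>0 .
$$

*Proof.* Write $v=\dot u$. Apply Itô's formula to $\mu\langle v,e_k\rangle^2+\alpha_k\langle u,e_k\rangle^2$ and sum over $k$. Along each path $v$, $f(u)$ and $\sum_i\|\sigma_i(u)\|^2$ are bounded, so dominated convergence gives

$$
d\big(\mu\|v\|^2+\|u\|_V^2\big)=\Big(2\langle f(u)-\gamma(u)v,v\rangle+\sum_i\|\sigma_i(u)\|^2\Big)dt+dM,
$$

where $dM=2\sqrt\mu\sum_i\langle\sigma_i(u),v\rangle\,d\beta_i$.

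By (A3), $\int_0^rf(x,s)\,ds\le L(1+r^2)$. Fix $\kappa$ so large that, for all $h\in V$,

$$
\Phi(h):=\kappa(1+\|h\|^2)-2\int_{\mathcal O}\int_0^{h(x)}f(x,s)\,ds\,dx\ \ge\ 1+\|h\|^2 .
$$

This quantity is finite because $V\subset L^{\theta+1}$. The chain rule at fixed $x$ and Fubini's theorem give $d\Phi(u)=2\langle\kappa u-f(u),v\rangle\,dt$. Set

$$
Y(t)=\mu\|v(t)\|^2+\|u(t)\|_V^2+\Phi(u(t))+\frac{\gamma_0}2\int_0^t\|v\|^2ds .
$$

The terms containing $f$ cancel, and $dY=D\,dt+dM$ with

$$
D=-2\langle\gamma(u)v,v\rangle+\frac{\gamma_0}2\|v\|^2+2\kappa\langle u,v\rangle+\sum_i\|\sigma_i(u)\|^2 .
$$

We have $2\kappa\langle u,v\rangle\le\frac{\gamma_0}2\|v\|^2+\frac{2\kappa^2}{\gamma_0}\|u\|^2$ and $Y\ge1+\|u\|^2$. By (4) there is therefore a constant $\lambda>0$, independent of $\mu$, with

$$
D\le\lambda Y-\gamma_0\|v\|^2,\qquad d[M]\le2\lambda\mu\,Y\|v\|^2\,dt .
$$

Take $q=1+\gamma_0/(\lambda\mu)$. With this choice the friction absorbs the Itô correction: the drift of $Y^q$ is at most

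$$
qY^{q-1}\Big(\lambda Y-\gamma_0\|v\|^2+(q-1)\lambda\mu\|v\|^2\Big)=q\lambda Y^q .
$$

So $(e^{-\lambda t}Y(t))^q$, stopped at $\tau$, is a positive local supermartingale, hence a supermartingale. The maximal inequality gives

$$
\mathbb P\Big(\sup_{t\le\tau}Y(t)\ge y\Big)\le\big(e^{\lambda T}Y(0)/y\big)^q .
$$

Finally, $Y\ge\min(1,\gamma_0/2)\,\mathcal E$ and $Y(0)\le\|v_0\|^2+\|u_0\|_V^2+\Phi(u_0)$. ∎

**Lemma 2.** *For each $\mu\in(0,1]$, equation (1) has a unique solution $u_\mu$, and $(u_\mu,\dot u_\mu)\in L^2(\Omega;C([0,T];V\times H))$.*

*Proof.* With $\eta=\mu\dot u+g(u)$, equation (2) reads

$$
\dot u=\frac{\eta-g(u)}\mu,\qquad d\eta=(\Delta u+f(u))\,dt+\sqrt\mu\sum_i\sigma_i(u)\,d\beta_i .
$$

Let $P_t$ be the group of the linear system $\dot u=\eta/\mu$, $\dot\eta=\Delta u$. It is strongly continuous and unitary on both $V\times H$ and $H\times V^*$, if the squared norm of the second component has weight $1/\mu$. By variation of constants in each mode $e_k$, a solution of (1) is the same as a continuous adapted $V\times H$-valued process with $(u,\eta)=Z[u]$, where

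$$
Z[u](t)=P_t\bigg[\binom{u_0}{\mu v_0+g(u_0)}+\int_0^tP_{-s}\binom{-g(u)/\mu}{f(u)}ds+\sqrt\mu\sum_i\int_0^tP_{-s}\binom0{\sigma_i(u)}d\beta_i\bigg].
$$

Fix an integer $R>\|u_0\|_V^2$. Let $\pi_R$ be the nearest-point projection in $H$ onto the closed convex set $B_R$; it is $1$-Lipschitz. Define $Z_R$ like $Z$, with $f(\pi_Ru)$ in place of $f(u)$. By (5), the map $h\mapsto f(\pi_Rh)$ is bounded in $H$ and Lipschitz from $H$ to $V^*$.

If $u$ is predictable and $\mathbb E\int_0^T\|u\|_V^2\,ds<\infty$, both integrals converge in $V\times H$, so $Z_R[u]$ has continuous paths in that space. For such $u$ and $\tilde u$, Doob's inequality and (4) give, with $C=C(\mu,R)$,

$$
\mathbb E\sup_{s\le t}\|Z_R[u]-Z_R[\tilde u]\|_{H\times V^*}^2\le C\int_0^t\mathbb E\|u-\tilde u\|^2ds, \tag{6}
$$

$$
\mathbb E\sup_{s\le t}\|Z_R[u]\|_{V\times H}^2\le C+C\int_0^t\mathbb E\|u\|_V^2\,ds. \tag{7}
$$

Start from $u^{(0)}=0$, and let $u^{(n+1)}$ be the first component of $Z_R[u^{(n)}]$. By (6) the iterates converge in $L^2(\Omega;C([0,T];H))$ to some $u^R$. By (7) and induction, $\mathbb E\|u^{(n)}(t)\|_V^2\le Ce^{Ct}$. Fatou's lemma gives the same bound for $u^R$. Thus $Z_R[u^R]$ is continuous in $V\times H$, and by (6) its first component is $u^R$. So $u^R$ solves (1) up to

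$$
\tau_R=T\wedge\inf\{t:\|u^R(t)\|_V^2\ge R\}.
$$

Given two solutions of (1), stop them when either leaves $B_R$. The stopped form of (6) and Gronwall's lemma show that they agree until then. Since $R$ is arbitrary, this proves uniqueness, also for solutions defined up to a stopping time. In particular the processes $u^R$ on $[0,\tau_R]$ extend one another. By Lemma 1, $\mathbb P(\tau_R<T)\to0$, so they define a solution on $[0,T]$. The exponent in Lemma 1 exceeds $1$, so $\mathbb E\sup_t\mathcal E(t)<\infty$. ∎

## 4. Uniqueness for the limit equation

**Lemma 3.** *For each $\varphi\in L^2(0,T;\ell^2)$, equation (3) has at most one weak solution.*

*Proof.* Let $u,\tilde u$ be weak solutions. Both lie in $L^2(0,T;V)$, since $g^{-1}$ is Lipschitz and vanishes at $0$. Put $y=u-\tilde u$ and $z=g(u)-g(\tilde u)$. These have the same sign, and $\gamma_0|y|\le|z|$.

For $\delta>0$ let $\chi(r)=\sqrt{r^2+\delta^2}$. Then $\chi'(r)$ has the sign of $r$, $|\chi'|\le1$, $0\le\chi''\le1/\delta$ and $r^2\chi''(r)\le\delta$. We have

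$$
\int_{\mathcal O}\chi(z(t))\,dx=\int_{\mathcal O}\chi(z(0))\,dx+\int_0^t\langle\dot z,\chi'(z)\rangle_{V^*,V}\,ds. \tag{8}
$$

Indeed, (8) is clear for $z\in C^1([0,T];V)$. It extends to $\mathcal W$ by density, because $z_n\to z$ in $\mathcal W$ implies $\chi'(z_n)\to\chi'(z)$ weakly in $L^2(0,T;V)$.

By (3), (A1) and the one-sided bound in (A3),

$$
\langle\dot z,\chi'(z)\rangle_{V^*,V}\le-\int_{\mathcal O}\chi''(z)\,\nabla y\cdot\nabla z\,dx+L(1+|\varphi|_{\ell^2})\|y\|_{L^1}.
$$

Since $\nabla z=\gamma(u)\nabla y+(\gamma(u)-\gamma(\tilde u))\nabla\tilde u$, we also have

$$
-\nabla y\cdot\nabla z\le-\gamma_0|\nabla y|^2+L|y||\nabla\tilde u||\nabla y|\le Cz^2|\nabla\tilde u|^2 .
$$

Insert these bounds in (8) and use $z(0)=0$:

$$
\|z(t)\|_{L^1}\le\delta|\mathcal O|+C\delta\int_0^T\|\tilde u\|_V^2\,ds+C\int_0^t(1+|\varphi|_{\ell^2})\|z\|_{L^1}\,ds .
$$

Let $\delta\to0$. Gronwall's lemma gives $z=0$. ∎

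## 5. A contraction principle

In the next lemma the map $G$ is not assumed to be continuous, or to be defined everywhere.

**Lemma 4.** *Let $\mathcal X,\mathcal Y$ be Polish spaces and let $(w_\mu,u_\mu)$ be random elements of $\mathcal X\times\mathcal Y$. Suppose that $(w_\mu)$ satisfies the LDP with rate function $S$. Let $G$ be a map from a subset of $\{S<\infty\}$ to $\mathcal Y$. Suppose that for every $a>0$ there are a compact set $K\subset\mathcal Y$ and closed sets $A_1,A_2,\ldots\subset\mathcal X\times K$ such that:*

(i) *for each $j$, $\mathbb P\big((w_\mu,u_\mu)\notin A_j\big)=O(e^{-a/\mu})$ as $\mu\to0$;*

(ii) *if $(w,u)\in\bigcap_jA_j$ and $S(w)<\infty$, then $G(w)$ is defined and equals $u$.*

*Then $G$ is defined on all of $\{S<\infty\}$, and $(u_\mu)$ satisfies the LDP with rate function $I(u)=\inf\{S(w):G(w)=u\}$.*

*Proof.* Given $a$, replace $A_j$ by $A_1\cap\dots\cap A_j$, so that the sets decrease. For closed $\Gamma\subset\mathcal Y$ let

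$$
D_j=\{w:(w,u)\in A_j\text{ for some }u\in\Gamma\}.
$$

These sets decrease, and they are closed because $K$ is compact. By (i),

$$
\mathbb P(u_\mu\in\Gamma,\ w_\mu\notin D_j)=O(e^{-a/\mu}). \tag{9}
$$

If $w\in\bigcap_jD_j$, the sets $\{u\in\Gamma:(w,u)\in A_j\}$ are nonempty, compact and decreasing, so they have a common point. By (ii),

$$
w\in\bigcap_jD_j,\quad S(w)<\infty\qquad\Longrightarrow\qquad G(w)\in\Gamma,\quad (w,G(w))\in\bigcap_jA_j. \tag{10}
$$

We use (9) and (10) three times.

*Existence and level sets.* Given $b\ge0$, take $a>b$ and $\Gamma=\mathcal Y$. The lower bound for $w_\mu$ and (9) show that $S\ge a$ on each open set $\mathcal X\setminus D_j$. So by (10), $G$ is defined on $\{S\le b\}$. By (10) and (ii), its graph over that set is the compact set $\bigcap_jA_j\cap(\{S\le b\}\times K)$. Hence $G(\{S\le b\})$ is compact for every $b$, and so is $\{I\le b\}=\bigcap_{b'>b}G(\{S\le b'\})$.

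*Lower bound.* Let $U$ be open and $G(w)\in U$. Take $a>S(w)$ and $\Gamma=\mathcal Y\setminus U$. By (10), $w$ lies in the open set $\mathcal X\setminus D_j$ for some $j$. By (9),

$$
\mathbb P(u_\mu\in U)\ge\mathbb P(w_\mu\notin D_j)-O(e^{-a/\mu}).
$$

Therefore $\liminf\mu\log\mathbb P(u_\mu\in U)\ge-S(w)$.

*Upper bound.* Let $\Gamma$ be closed. We may assume $\inf_\Gamma I>0$. Take $0<a<\inf_\Gamma I$. By (10), $\bigcap_jD_j$ is disjoint from the compact set $\{S\le a\}$, so some $D_j$ is disjoint from it. By (9),

$$
\mathbb P(u_\mu\in\Gamma)\le\mathbb P(w_\mu\in D_j)+O(e^{-a/\mu}).
$$

Therefore $\limsup\mu\log\mathbb P(u_\mu\in\Gamma)\le-a$. ∎

## 6. Proof of the theorem

Take $\mathcal X$, $\mathcal Y$, $w_\mu$ and $S$ from Section 2, and $u_\mu$ from Lemma 2. The map $w\mapsto\dot w$ is a bijection from $\{S<\infty\}$ onto $L^2(0,T;\ell^2)$. Whenever (3) with $\varphi=\dot w$ has a weak solution in $\mathcal Y$, call it $G(w)$. By Lemma 3 this is unambiguous. It remains to verify the hypotheses of Lemma 4, which then gives both the existence of $u^\varphi$ and the LDP.

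Fix $a>0$. Put $R=C_0e^{a/c_0}$ and $K=K_R$. By Lemma 1, the event $\Omega_\mu=\{\sup_{t\le T}\mathcal E(t)<R\}$ for $u_\mu$ satisfies

$$
\mathbb P(\Omega_\mu^c)\le e^{-a/\mu},\qquad\text{and on }\Omega_\mu:\quad u_\mu\in K,\quad \sup_t\mu\|\dot u_\mu(t)\|\le\sqrt{\mu R}. \tag{11}
$$

By (4), the functions $h\mapsto\sum_{i>n}\|\sigma_i(h)\|^2$ are continuous on the compact set $B_R\subset H$ and decrease to zero. By Dini's theorem there are positive numbers $\delta_n\to0$ with

$$
\sum_{i>n}\|\sigma_i(h)\|^2\le\frac{\delta_n^2}{2aT}\qquad(h\in B_R). \tag{12}
$$

**The closed sets.** Fix a rational $t\in[0,T]$ and an index $k$. For $u\in K$ put $b_i(s)=\langle\sigma_i(u(s)),e_k\rangle$. By (4), $b_i$ is absolutely continuous with $|\dot b_i|\le L\|\dot u\|$, so $\|\dot b_i\|_{L^2(0,T)}\le L\sqrt R$. Hence $\int_0^tb_i\,dw_i$ can be defined for every $w\in\mathcal X$, by

$$
J_i(w,u)=b_i(t)w_i(t)-\int_0^t\dot b_i(s)w_i(s)\,ds .
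$$

The function $J_i$ is continuous on $\mathcal X\times K$. Indeed, along a convergent sequence $w_i$ and $b_i$ converge uniformly. The derivatives $\dot b_i$ are bounded in $L^2(0,T)$, so they converge weakly to the derivative of the limit.

Let $\Lambda_n$ be the error in the limit equation when only $n$ noise terms are kept:

$$
\Lambda_n(w,u)=\langle g(u(t))-g(u_0),e_k\rangle+\int_0^t\langle\alpha_ku-f(u),e_k\rangle\,ds-\sum_{i\le n}J_i(w,u).
$$

By (4) and the second bound in (5), $\Lambda_n$ is also continuous on $\mathcal X\times K$. As $t$, $k$ and $n$ vary, we obtain countably many closed sets

$$
A_{t,k,n}=\{(w,u)\in\mathcal X\times K:\ |\Lambda_n(w,u)|\le2\delta_n\}.
$$

**Condition (i).** For $u=u_\mu$, the process $b_i$ is adapted, continuous and of finite variation. Itô's product rule therefore gives $J_i(w_\mu,u_\mu)=\sqrt\mu\int_0^tb_i\,d\beta_i$. Testing (2) with $e_k$, we get almost surely on $\Omega_\mu$

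$$
\Lambda_n(w_\mu,u_\mu)=\mu\langle v_0-\dot u_\mu(t),e_k\rangle+N_t,\qquad N_t=\sqrt\mu\sum_{i>n}\int_0^tb_i\,d\beta_i .
$$

By (11), the first term has modulus at most $\mu\|v_0\|+\sqrt{\mu R}$, which is below $\delta_n$ for small $\mu$. By (12), $[N]_t\le\mu\delta_n^2/(2a)$ on $\Omega_\mu$.

The bound $\mathbb E\exp(\xi N_t-\xi^2[N]_t/2)\le1$, with $\xi=\pm x/y$, gives the usual inequality

$$
\mathbb P(|N_t|\ge x,\ [N]_t\le y)\le2e^{-x^2/(2y)} .
$$

Take $x=\delta_n$ and $y=\mu\delta_n^2/(2a)$. For small $\mu$ we conclude that

$$
\mathbb P\big((w_\mu,u_\mu)\notin A_{t,k,n}\big)\le\mathbb P(\Omega_\mu^c)+\mathbb P\big(\Omega_\mu\cap\{|N_t|\ge\delta_n\}\big)\le3e^{-a/\mu}.
$$

**Condition (ii).** Suppose that $S(w)<\infty$ and that $(w,u)$ lies in every $A_{t,k,n}$. Integration by parts gives $J_i(w,u)=\int_0^tb_i\dot w_i\,ds$. By (4) and the Cauchy–Schwarz inequality, $\sum_i\int_0^T\|\sigma_i(u)\|\,|\dot w_i|\,ds<\infty$. Letting $n\to\infty$ in $|\Lambda_n(w,u)|\le2\delta_n$ shows that

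$$
g(u(t))=g(u_0)+\int_0^t\Big(\Delta u+f(u)+\sum_i\sigma_i(u)\dot w_i\Big)ds
$$

holds when tested with any $e_k$, for every rational $t\in[0,T]$. Both sides are continuous in $t$ with values in $V^*$, and the span of the $e_k$ is dense in $V$. So the identity holds in $V^*$ for all $t$. Since $u\in K$, we have $g(u)\in\mathcal W$ by (4). Thus $u$ is a weak solution of (3) with $\varphi=\dot w$, that is, $u=G(w)$.

Lemma 4 now proves the theorem. ∎
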